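\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition*}{Definition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title[Galois Modules above the Field of Radicals]{Galois Module
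Structure of the Maximal $p$-Extension above the Field of $p$-Power
Radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the field generated by the $p$-power roots of all elements
of a field $F$. Bogomolov and Positselski predicted that its maximal
pro-$p$ Galois group $N$ is free. For every $F$ of characteristic not
$p$ we construct a central filtration of $N$ whose layers embed in
products of modules attached to cyclic Kummer towers, and whose graded
Lie ring embeds in power series over a free Lie algebra. If $F$ is
quadratically closed and $p$ is odd, and in some other cases, we show
that $N$ is a Zariski dense subgroup of a free prounipotent group. No
$p$th root of unity is assumed to lie in $F$.
\end{abstract}

\maketitle

By Kummer theory, the $p$th-power classes of a Galois extension
describe the next layer of the maximal $p$-extension above it. For
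cyclic extensions of degree $p^n$, Min\'a\v{c}, Schultz and Swallow
determined this Galois module over every base field \cite{MSS}.
Min\'a\v{c}, Swallow and Topaz later studied cyclic submodules over
larger abelian extensions \cite{MST}. The purpose of such results is
to understand the whole maximal pro-$p$ Galois group, and for that one
has to deal with all layers at once.

The main prediction here is due to Bogomolov \cite{Bo} and, in a
stronger form, to Positselski \cite{Po}: once the $p$-power roots of
all elements of the base field have been adjoined, the remaining
pro-$p$ group should be free. For base fields with a primitive $p$th
root of unity and finitely many $p$th-power classes (containing
$\sqrt{-1}$ if $p=2$), this follows from Pstr\k{a}gowski's recent
proof of the Elementary Type Conjecture \cite{Ps} together with
\cite{QW}. That proof depends on the finiteness. A parallel prediction
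with rational coefficients is Goncharov's freeness conjecture for mixed
Tate motives \cite{Go}.

In this paper we treat all layers with no finiteness assumption. We
find that cyclic Kummer towers, the setting of \cite{MSS}, suffice to
detect every one of them, and that the commutators between layers are
computed in a free Lie algebra.

Let $p$ be a prime and $F$ a field of characteristic not $p$, with
algebraic closure $k$. Let $R\subset k$ be generated by all $p^n$th
roots of all elements of $F$, for all $n$. Then $R$ contains
$F_\infty=F(\mu_{p^\infty})$. Write $R(p)$ for its maximal
$p$-extension, which is also that of $F(\mu_p)$, and set
\[
    \Gamma=\Gal(R/F_\infty),\qquad N=\Gal(R(p)/R).
\]
If $F=F_\infty$, then $N$ is the commutator subgroup of the maximal
pro-$p$ Galois group of $F$. Purely inseparable extensions of $F$ do
not change these groups, and $N=1$ if $F$ is finite. \emph{We therefore
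assume throughout that $F$ is perfect and infinite.}

Fix a compatible system of $p$-power roots of unity. For $w\in
F^\times$ let $\kappa_w\colon\Gamma\to\Zp$ be its Kummer character,
and let $\Lambda_w$ be $\Zp[[T]]$ with $\gamma\in\Gamma$ acting as
multiplication by $(1+T)^{\kappa_w(\gamma)}$. If $w$ is not a $p$th
power in $F_\infty$, this is the completed group ring of the cyclic
tower $F_\infty(w^{1/p^\infty})/F_\infty$.

\begin{theorem}\label{th:all}
    For every $F$ there are closed subgroups $N=N_1\supset
    N_2\supset\cdots$, normal in $\Gal(R(p)/F_\infty)$, such that
    \begin{enumerate}
        \item $[N_d,N_e]\subset N_{d+e}$ and $\bigcap_d N_d=1$;
        \item each $N_d/N_{d+1}$ is isomorphic to a closed
        $\Gamma$-submodule of a product of modules $\Lambda_w$; and
        \item the Lie ring $\bigoplus_d N_d/N_{d+1}$ embeds in
        $\FF[[\theta]]$, where $\FF$ is a free pronilpotent Lie
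        algebra over $\Qp$.
    \end{enumerate}
\end{theorem}

The theorem has the following consequence for Galois realizations.

\begin{corollary}\label{co:all}
    Let $R\subset L\subsetneq R(p)$ with $L/F_\infty$ Galois. There
    are $w\in F^\times$ and an abelian extension $L'/L$, Galois over
    $F_\infty$, such that $\Gal(L'/L)$ is a nonzero closed submodule
    of $\Lambda_w$. If $\kappa_w\neq 0$, then $L^\times/L^{\times p}$
    contains the regular $\Fp$-representation of
    $\Gal(F_\infty(w^{1/p^n})/F_\infty)$ for every $n$.
\end{corollary}

To state the freeness theorem we need a definition.

\begin{definition*}[Polylogarithmic Hull]
    The group $N$ acts on the $\Qp$-prounipotent fundamental groupoids
    of the curves $\PP^1\setminus S$, for $S\subset\PP^1(F)$ finite,
    with $F$-rational ordinary and tangential base points. The
    \emph{polylogarithmic hull} $\Uc$ is the Zariski closure of the
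    image of $N$ in the product of their automorphism groups.
\end{definition*}

The regular functions on $\Uc$ are the Galois analogues of multiple
polylogarithms, studied in \cite{AI} and \cite{Wo}.

\begin{theorem}\label{th:free}
    For every $F$ the map $N\to\Uc(\Qp)$ is injective. Suppose that
    for some prime $q\neq p$ every polynomial $t^q-a$, $a\in F$, is a
    product of linear factors over $F$. Then $\Uc$ is a free
    prounipotent group.
\end{theorem}

For odd $p$ the hypothesis holds for every quadratically closed field.
It also holds for perfect fields of characteristic $q$.

\begin{corollary}\label{co:free}
    Under this hypothesis, $x\cup y=0$ in $H^2(R,\Zp)$ whenever
    $x,y\colon N\to\Zp$ are restrictions of homomorphisms
    $\Uc\to\mathbb{G}_a$.
\end{corollary}

These results fall short of the conjecture of Bogomolov and
Positselski. Theorem~\ref{th:free} is a version of it with rational
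coefficients, and we do not prove that $N$ itself is free. Our argument
separates eigenspaces with eigenvalues $q^{-m}$, and this costs
unbounded powers of $p$.

The proofs have three ingredients. The first is a fixed point argument.
Multiplication by a radical is a projective transformation of order
$p$ with isolated fixed points, and Smith theory shows that the Galois
action at those points is determined by the action at rational points.
Torsion elements are used in a similar spirit, for
$\PP^1\setminus\{0,1,\infty\}$, in \cite{LS}. The second is a
filtration for which composition of Galois elements becomes
concatenation of words. It is modelled on the functions
$\mathrm{Li}_{n,1,\dots,1}$, which Charlton, Gangl, Radchenko and
Rudenko combined with distribution relations to prove the surjectivity
part of Goncharov's depth conjecture over quadratically closed fields
\cite{CGRR}. The third is that multiplicative convolution yields
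quasi-shuffle relations, an idea of Deligne and Terasoma \cite{DT}
developed in \cite{EF}. We prove the form of it that we need.

Section~\ref{se:lemmas} contains the Fibration Lemma~\eqref{le:fib} and
the Eigenspace Lemma~\eqref{le:eigen}. In section~\ref{se:fixed} we
show that $N$ embeds in $\Uc$. In section~\ref{se:depth} we define the
filtration and prove the Depth Drop Lemma~\eqref{le:drop}. The theorems
are proved in sections~\ref{se:shuffle} and \ref{se:free}, and the
corollaries in section~\ref{se:cor}.

\tableofcontents

\section{Notation and Lemmas}\label{se:lemmas}

\subsection{Prounipotent Groups}

Lie algebras of prounipotent groups over $\Qp$ carry their linearly
compact topology, and cohomology is continuous. We use two facts from
\cite{LM}: such a Lie algebra is free if and only if its $H^2$ with
trivial coefficients vanishes, and closed subalgebras of free ones are
free.

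Suppose that $\mathfrak u=\mathfrak u_1\supset\mathfrak
u_2\supset\cdots$ are closed ideals with zero intersection and
$[\mathfrak u_d,\mathfrak u_e]\subset\mathfrak u_{d+e}$. Every cochain
factors through some $\mathfrak u/\mathfrak u_d$. The cochain complex
therefore has an exhaustive increasing filtration whose graded complex
is that of $\prod_d\mathfrak u_d/\mathfrak u_{d+1}$. Hence $\mathfrak
u$ is free if this graded Lie algebra is free.

\subsection{Covers and Sections}\label{se:covers}

Let $X$ be a smooth geometrically connected variety over a field $E$
with $F\subset E\subset k$. We write $\tilde X$ for the universal
pro-$p$ cover of $X_k$, $\Pi(X)$ for its group, and $\pp(X)$ for the
Lie algebra of the $\Qp$-prounipotent completion of $\Pi(X)$. A
\emph{lift} of $g\in\Gal(k/E)$ is an extension of $g$ to the function
field of $\tilde X$ that fixes $E(X)$. A point $\tilde x$ over an
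$E$-point is fixed by exactly one lift $s_{\tilde x}(g)$. A map
$\tilde X\to\tilde Y$ that covers an $E$-morphism and sends $\tilde x$
to $\tilde y$ intertwines $s_{\tilde x}(g)$ and $s_{\tilde y}(g)$.

We call a scheme \emph{acyclic} if it has the \'etale
$\Fp$-cohomology of a point.

\begin{lemma}[Fibration Lemma]\label{le:fib}
    Let $X$ be the complement of finitely many disjoint sections of
    $Y\times\Aff^1\to Y$, and suppose that $\tilde Y$ is acyclic. Then
    $\tilde X$ is acyclic, and for each $y\in Y(k)$ the sequence
    \[
        1\to\Pi(X_y)\to\Pi(X)\to\Pi(Y)\to 1
    \]
    is exact.
\end{lemma}

\begin{proof}
    Let $\pi\colon X_k\to Y_k$ be the projection. The sheaves
    $R^i\pi_*\Fp$ are constant and commute with base change. If $X'\to
    X_k$ is a Galois cover with group a $p$-group, the direct image of
    $\Fp$ is an iterated extension of constant sheaves. So are its
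    higher direct images on $Y_k$, and these commute with base change.
    They become constant on $\tilde Y$, and therefore
    $H^i(X'\times_Y\tilde Y)=H^i(X'_y)$. In the limit
    \[
        H^i(\tilde X\times\Pi(Y),\Fp)=H^i(\tilde X_y,\Fp).
    \]
    For $i\ge2$ the right side vanishes, and for $i=1$ the left side
    does. Thus $\tilde X$ is acyclic, and each component of $\tilde
    X_y$ is a universal pro-$p$ cover of $X_y$. The case $i=0$
    identifies the set of these components with $\Pi(Y)$.
\end{proof}

If $Y$ is a punctured line, the sequence splits, and $\Pi(Y)$ acts
trivially on the abelianization of $\Pi(X_y)$. The completion of
$\Pi(X)$ is then the semidirect product of the two completions, so the
corresponding sequence of Lie algebras is exact too.

Put $G=\Gal(k/R)$. Let $X=\PP^1\setminus S$ with $S\subset\PP^1(F)$
finite and $|S|\ge3$, and let $\tilde a$ be a place of $\tilde X$ over
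$a\in S$. Choose a uniformizer at $a$ in $F(X)$ whose divisor is
supported in $S$. For $g\in G$ let $s_{\tilde a}(g)$ be the lift that
fixes $\tilde a$ and all $p$-power roots of this uniformizer. Since $G$
fixes all $p$-power roots of elements of $F$, this lift does not depend
on the uniformizer, and it commutes with inertia at $\tilde a$. Set
\[
    f_{\tilde a\tilde b}(g)=s_{\tilde a}(g)s_{\tilde b}(g)^{-1}
    \in\Pi(X).
\]
The sections at $F$-points outside $S$ are the images of those obtained
after enlarging $S$. An element $g$ has trivial image in $\Uc$ exactly
when all $f_{\tilde a\tilde b}(g)$ equal $1$.

Let $\Gc$ be the $\Qp$-prounipotent completion of $G$. For the
punctured lines, and for the surface of section~\ref{se:shuffle}, $G$
acts trivially on the abelianization of $\pp(X)$. Its actions on
$\pp(X)$ and the maps $f_{\tilde a\tilde b}$ therefore extend
algebraically to $\Gc$, and every identity among them that holds on $G$
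holds on $\Gc$ by density. We write $g\in\Gc$ for $g\in\Gc(\Qp)$.

\subsection{Words}

Let $\tilde F$ be the group of sequences $\tilde z=(z^{1/p^n})_{n\ge0}$
of compatible roots of elements $z\in F^\times$. A \emph{letter} is a
pair $(a,i)$ with $a\in\tilde F$ and $i\ge1$, and its degree is $i$.
The $\Qp$-valued functions on words in these letters form an algebra
under
\begin{equation}\label{eq:prod}
    (hh')(\bw)=\sum_{\bw=\bu\bv}h'(\bu)\,h(\bv).
\end{equation}

The quasi-shuffle product $\bu*\bv$ is the sum of all interleavings of
$\bu$ and $\bv$, where a letter $(a,i)$ of $\bu$ and a letter $(b,j)$
of $\bv$ may also be merged into $(ab,i+j)$, each merger contributing a
factor $-1$. Let $\FF_d$ be the space of functions on words of degree
$d$ that vanish on $\bu*\bv$ for all nonempty $\bu$ and $\bv$. In
characteristic zero a quasi-shuffle Hopf algebra is isomorphic to the
shuffle Hopf algebra on the same letters \cite{HI}; the isomorphism is
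explicit and applies to alphabets of any size. Hence
$\FF=\prod_{d\ge1}\FF_d$ is a free pronilpotent Lie algebra under the
commutator of \eqref{eq:prod}.

\begin{lemma}[Eigenspace Lemma]\label{le:eigen}
    Let $\nabla$ be a continuous degree-preserving endomorphism of the
    algebra of functions on words, and let $q$ be a prime. Then
    \[
        \LL=\Big\{\sum_{m\ge0}h_m\theta^m\in\FF[[\theta]]\ \Big\vert\
        q^m\nabla h_m=h_m\text{ for all }m\Big\}
    \]
    is a free pronilpotent Lie algebra over $\Qp$.
\end{lemma}

\begin{proof}
    The Lie algebra $\LL=\prod\LL_{d,m}$ is bigraded. For $n\ge1$
    consider the subalgebra $\LL^{(n)}=\prod_{m\le nd}\LL_{d,m}$. In
    each degree $d$ it has finitely many factors, and these lie in
    distinct eigenspaces of $\nabla$. Setting $\theta=1$ therefore
    embeds $\LL^{(n)}$ as a closed subalgebra of $\FF$, so that
    $H^2(\LL^{(n)})=0$. The cochain complexes of $\LL$ and $\LL^{(n)}$
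    agree in bidegree $(d,m)$ once $n\ge m$. Hence $H^2(\LL)=0$.
\end{proof}

\section{Fixed Points and Faithfulness}\label{se:fixed}

Let $F\subset E\subset k$, and let $X$ be the complement of finitely
many $E$-hyperplanes in an affine space. We say that $g\in\Gal(k/E)$ is
\emph{trivial on $X$} if it has a lift $\tilde g$ that fixes every
point over $X(E)$. Such a lift is unique. It commutes with $\Pi(X)$,
and with all maps covering $E$-morphisms between such varieties. We
call $g$ \emph{$E$-trivial} if it is trivial on $\Aff^1\setminus S$ for
all finite $S\subset E$.

\begin{lemma}[Arrangement Lemma]\label{le:arr}
    An $E$-trivial element is trivial on every such $X$.
\end{lemma}

\begin{proof}
    Choose $\tilde x$ over $x\in X(E)$ and put $\tilde g=s_{\tilde
    x}(g)$. For an $E$-line $\ell$ through $x$, map the universal
    pro-$p$ cover of $\ell\cap X$ to $\tilde X$ through $\tilde x$.
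    Then $\tilde g$ fixes the images of all its points over
    $E$-points. If $\ell$ meets the hyperplanes in distinct points,
    then $\Pi(\ell\cap X)\to\Pi(X)$ is onto, since it is so on
    Frattini quotients. Thus $\tilde g$ fixes the whole fibre over
    $x$, and so commutes with $\Pi(X)$. Any other $E$-point lies on a
    line with $x$. Hence $\tilde g$ fixes one point above it, and
    therefore all of them.
\end{proof}

\begin{lemma}[Fixed Point Lemma]\label{le:fixed}
    If $g$ is $E$-trivial and $u^p\in E$, then $g$ fixes $u$ and is
    $E(u)$-trivial.
\end{lemma}

\begin{proof}
    Let $B=E(u)$, and assume that $B\ne E$. Let $P$ be the projective
    space of linear forms on the $E$-vector space $B$. Each $b\in
    B^\times$ defines an $E$-hyperplane of $P$. Multiplication by $u$
    induces an automorphism $\sigma$ of $P$ of order $p$. Its fixed
    points over $k$ are the $E$-embeddings $B\to k$, and these lie on
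    none of the hyperplanes. Let $\varphi$ be the inclusion $B\subset
    k$.

    Let $X$ range over the complements of finite $\sigma$-stable sets
    of these hyperplanes that include the one defined by $1$. Choose
    compatible points $\tilde\varphi\in\tilde X$ over $\varphi$, and
    let $\tilde X_\infty$ be the inverse limit of the $\tilde X$. The
    lift $\tilde\sigma$ fixing $\tilde\varphi$ generates a group $C$
    of order $p$.

    Every affine arrangement can be enlarged to one whose complement
    is an iterated fibration as in the Fibration Lemma~\eqref{le:fib}:
    project along a coordinate, add the hyperplanes over which two
    sections meet, and repeat on the base. Hence $\tilde X_\infty$ is
    acyclic.

    We claim that $\tilde\varphi$ is the only fixed point of $C$ on
    $\tilde X_\infty$. Write $\tilde X_\infty$ as a limit of finite
    covers $Y$ of the varieties $X$, with $C$ acting on each $Y$. Each
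    $Y^C$ is finite. Since $C$ acts freely elsewhere, the equivariant
    cohomology of the pair $(Y,Y^C)$ is the cohomology of a sheaf on
    $Y/C$. So for $i>2\dim P$ we have
    \[
        H^i_C(Y,\Fp)\cong H^i_C(Y^C,\Fp)\cong\operatorname{Map}(Y^C,\Fp).
    \]
    By acyclicity, the direct limit of the left side is
    $H^i(C,\Fp)=\Fp$. Hence $\varprojlim Y^C$ is a single point, as
    claimed.

    The Arrangement Lemma~\eqref{le:arr} gives compatible lifts
    $\tilde g$ on the $\tilde X$, and they commute with
    $\tilde\sigma$. By the claim they fix $\tilde\varphi$. In
    particular $g$ fixes $\varphi$, and so fixes $u$.

    Now let $z_1,\dots,z_n\in B$ be distinct, and let $\Conf_n$ be the
    space of $n$ distinct ordered points of $\Aff^1$. For small enough
    $X$, the formula $\psi\mapsto(\psi(z_i)/\psi(1))_i$ defines an
    $E$-morphism $X\to\Conf_n$ sending $\varphi$ to $(z_i)_i$. So for
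    every $n$ the lift $\tilde g$ for $\Conf_n$ fixes all points over
    $B$-points. The curve $\Aff^1\setminus\{z_1,\dots,z_n\}$ is a
    fibre of $\Conf_{n+1}\to\Conf_n$. By the Fibration
    Lemma~\eqref{le:fib}, a component of its preimage in the universal
    cover is its own universal pro-$p$ cover. The restriction of
    $\tilde g$ to this component is the lift we need.
\end{proof}

\begin{proposition}\label{pr:faithful}
    The kernel of $G\to\Uc(\Qp)$ is $\Gal(k/R(p))$.
\end{proposition}

\begin{proof}
    The image is a pro-$p$ group, so the kernel contains
    $\Gal(k/R(p))$. Conversely, an element of the kernel is
    $F$-trivial. Every element of $R(p)$ is reached from $F$ by
    adjoining finitely many $p$th roots in succession, beginning with
    a $p$th root of $1$. Now apply the Fixed Point
    Lemma~\eqref{le:fixed} at each step.
\end{proof}

\section{The Depth Filtration}\label{se:depth}

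For a nonempty finite $Z\subset F^\times$ let
$U_Z=\mathbb{G}_m\setminus Z$, with coordinate $t$. We realize the
function field of $\tilde U_Z$ inside $\bigcup_n k((t^{1/p^n}))$. This
singles out a place $\tilde 0$, and $s_{\tilde0}$ is the action on
coefficients. Unless we say otherwise, $\Gc$ acts on $\pp=\pp(U_Z)$
through $s_{\tilde0}$.

The Lie algebra $\pp$ is free on the logarithms $X_0$ and $X_z$, $z\in
Z$, of the standard inertia generators at $\tilde 0$ and at chosen
places over $Z$. Let $A=\Qp\langle\!\langle
X_0,X_z\rangle\!\rangle$, with augmentation ideal $I$. Let
$\lambda\colon\pp\to\Qp$ be the Kummer character of $t$, so that
$\lambda(X_0)=1$ and $\lambda(X_z)=0$. If $f_z$ denotes the element
$f_{\tilde a\tilde b}(g)$ for $\tilde0$ and the place over $z$, then
\[
    gX_0=X_0,\qquad gX_z=f_zX_zf_z^{-1},\qquad\lambda(\log f_z)=0.
\]
The last equality holds because both sections fix all $t^{1/p^n}$.

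For $a\in A$ let $a^\theta\in A[[\theta]]$ be the result of
substituting $X_0+\theta$ for $X_0$. For $\gamma\in\exp\pp$ we have
$\gamma^\theta=\gamma\exp(\lambda(\log\gamma)\theta)$, and so
$f_z^\theta=f_z$. Let $M_Z$ be the free left $A[[\theta]]$-module with
basis $e_z$, $z\in Z$, and define $\partial\colon I\to M_Z$ by
\[
    \partial(aX_z)=a^\theta e_z,\qquad\partial(aX_0)=0.
\]
On $\pp$ this is the universal cocycle vanishing at $X_0$ for the
action $X\mapsto X+\lambda(X)\theta$. Thus $M_Z$ does not depend on the
places chosen over $Z$, and $\Gc$ acts on it semilinearly by $g\partial
X=\partial gX$. Explicitly,
\begin{equation}\label{eq:action}
    ge_z=f_ze_z+f_zX_z\,\partial(f_z^{-1}-1).
\end{equation}

We define closed subgroups $\Gc=D_1\supset D_2\supset\cdots$ by
\[
    D_d=\{g\in\Gc\mid(g-1)M_Z\subset I^dM_Z\text{ for all }Z\}.
\]

\begin{lemma}[Depth Drop Lemma]\label{le:drop}
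    If $g\in D_d$, then $f_{\tilde a\tilde b}(g)\in1+I^{d+1}$ for
    every punctured line $\PP^1\setminus S$ and all $\tilde a,\tilde
    b$.
\end{lemma}

\begin{proof}
    By induction on $d$, all $f_{\tilde a\tilde b}(g)$ lie in $1+I^d$.
    Then $g$ acts trivially on $A/I^{d+1}$. Changing a place over $a$
    multiplies $f_{\tilde a\tilde b}(g)$ by some $\gamma\,
    g(\gamma)^{-1}\in1+I^{d+1}$. Hence the class $\xi_{ab}$ of
    $f_{\tilde a\tilde b}(g)-1$ in $I^d/I^{d+1}=H^{\otimes d}$ depends
    only on $a$ and $b$. Here $H=I/I^2$ is spanned by the $X_y$, $y\in
    S$, subject to $\sum X_y=0$. We have $\xi_{ba}=-\xi_{ab}$.

    Let $a,b,c\in S$ be distinct, and choose an $F$-rational
    coordinate in which they are $0,z,\infty$. Write
    $\xi=\xi_{ab}=\xi_0X_0+\sum_{y\in Z}\xi_yX_y$. Since $g\in D_d$,
    formula \eqref{eq:action} gives $\partial(f_z^{-1}-1)\in
    I^{d-1}M_Z$. Counting $\theta$ in degree $1$, the part of this
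    element of total degree $d-1$ is $-\sum_y\xi_y^\theta e_y$. It
    cannot involve $\theta$, so $\xi_y^\theta=\xi_y$ for $y\in Z$. We
    also have $\xi^\theta=\xi$. Therefore
    \[
        \xi_0^\theta\,(X_0+\theta)=\xi_0X_0,
    \]
    and comparing degrees in $\theta$ gives $\xi_0=0$.

    Thus the last tensor factor of $\xi_{ab}$ lies in the span of the
    $X_y$ with $y\ne a,c$. Letting $c$ vary, we obtain $\xi_{ab}\in
    H^{\otimes(d-1)}\otimes X_b$. Exchanging $a$ and $b$, we also
    obtain $\xi_{ab}\in H^{\otimes(d-1)}\otimes X_a$. Since $X_a$ and
    $X_b$ are independent, $\xi_{ab}=0$.
\end{proof}

It follows that $\bigcap_dD_d$ consists of those $g$ for which all
$f_{\tilde a\tilde b}(g)$ equal $1$. In other words,
\begin{equation}\label{eq:hull}
    \Uc=\Gc\big/\textstyle\bigcap_dD_d.
\end{equation}

Let $g\in D_d$. By the lemma, $g-1$ raises the $I$-adic filtration of
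$A$ by $d+1$. On $M_Z$ it therefore raises the filtration by $d$ and
induces a $(\gr A)[[\theta]]$-\emph{linear} endomorphism $\eta(g)$ of
$\gr M_Z$. Consequently $[D_d,D_e]\subset D_{d+e}$, and $\eta$ takes
commutators to commutators. Taken over all $Z$, the map $\eta$ is a
homomorphism on $D_d$ with kernel $D_{d+1}$. By \eqref{eq:action} and
the lemma, \emph{every monomial in $\eta(g)e_z$ begins with $X_z$}.

A place over $z$ determines an element $\tilde z\in\tilde F$, namely
the values of the functions $t^{1/p^n}$. We have $\partial(\gamma
X_z\gamma^{-1})\equiv\exp(\lambda(\log\gamma)\theta)e_z$ modulo $I$.
So the class $e_{\tilde z}$ of $e_z$ in $M_Z/IM_Z$ depends only on
$\tilde z$, and changing $\tilde z$ multiplies it by a power of
$1+T:=\exp\theta$.

Given a word $\bw=(a_1,i_1)\cdots(a_r,i_r)$ of degree $d$, choose
$\tilde z_1\in\tilde F$ and put $\tilde z_{j+1}=a_j\tilde z_j$. Let $Z$
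contain all the $z_j$. We define $\eta_\bw(g)\in\Qp[[\theta]]$ to be
the coefficient in $\eta(g)e_{\tilde z_1}$ of
\begin{equation}\label{eq:monomial}
    X_{z_1}X_0^{i_1-1}\cdots X_{z_r}X_0^{i_r-1}\,e_{\tilde z_{r+1}}.
\end{equation}
Enlarging $Z$ does not change this coefficient. Nor does it depend on
$\tilde z_1$, because for $a\in\tilde F$ the substitution
$t^{1/p^n}\mapsto a^{1/p^n}t^{1/p^n}$ commutes with $G$ and with
inertia at $\tilde0$.

By the italicized statement above, the function
$\bw\mapsto\eta_\bw(g)$ determines $\eta(g)$, and composition of
endomorphisms corresponds to the product \eqref{eq:prod}. From now on
we identify $\eta(g)$ with this function.

We also need a cohomological description of $\eta$. Let
$\K=\Qp((\theta))$. For a finite-dimensional nilpotent $\pp$-module
$V$, let $V_\K$ denote $V\otimes\K$ with $X$ acting as
$X+\lambda(X)\theta$. By its cohomology we mean that of $V[[\theta]]$
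with $\theta$ inverted. Since $X_0$ is invertible on $V_\K$, each class
in $H^1(\pp,V_\K)$ has a unique cocycle $u$ with $u(X_0)=0$. Its
\emph{residues} $u(X_z)$ identify $H^1(\pp,V_\K)$ with $V_\K^Z$.

\begin{lemma}[Leading Term Lemma]\label{le:lead}
    Let $g\in D_d$ and $I^{d+1}V=0$. The action of $g$ on $\pp$
    through the section at any $F$-point induces the same
    automorphism $g^*$ of $H^1(\pp,V_\K)$. The residue of $g^*u-u$ at
    $z$ is obtained from $\eta(g)e_z$ by replacing each $e_y$ with
    $u(X_y)$.
\end{lemma}

\begin{proof}
    By the Depth Drop Lemma~\eqref{le:drop}, $X$ and $gX$ act alike on
    $V_\K$. The actions for two sections differ by conjugation by a
    group-like element of $1+I^{d+1}$. Such an element acts trivially
    on $V_\K$, and so conjugation by it is trivial on cohomology.
    Finally, $u$ is the composite of $\partial$ with the linear map
    $e_y\mapsto u(X_y)$.
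\end{proof}

\section{Quasi-Shuffles and Proof of Theorem~1}\label{se:shuffle}

\begin{proposition}\label{pr:shuffle}
    For $g\in D_d$ we have $\eta(g)\in\FF_d[[\theta]]$.
\end{proposition}

\begin{proof}
    Let $\bu$ and $\bv$ be nonempty words of total degree $d$. As in
    \eqref{eq:monomial}, realize them by chains from $\tilde z_1$ to
    $\tilde z$ in a set $Z$, and from $\tilde z_1'$ to $\tilde z'$ in
    a set $Z'$. Consider the surface
    \[
        X=\{(s,t)\in U_Z\times U_{Z'}\mid st\notin ZZ'\}.
    \]
    The functions $s$, $t$ and $st$ give maps from $\pp(X)$ to
    $\pp=\pp(U_Z)$, $\pp'=\pp(U_{Z'})$ and $\pp''=\pp(U_{ZZ'})$. We
    choose the maps of covers so that
    $(st)^{1/p^n}=s^{1/p^n}t^{1/p^n}$. We let $g$ act on these Lie
    algebras through the sections at an $F$-point of $X$ and at its
    images.

    The map $st$ is a fibration as in the Fibration
    Lemma~\eqref{le:fib}. The sections removed are $s=0$, $s=y$ for
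    $y\in Z$, and $t=y'$ for $y'\in Z'$. So the kernel $\ff$ of
    $\pp(X)\to\pp''$ is the Lie algebra of a line with $F$-rational
    punctures.

    \emph{Commuting pairs.} Let
    $\alpha_0,\alpha_y,\beta_0,\beta_{y'},\gamma_w$ be the basis of
    $H_1(\pp(X))$ dual to the units $s$, $s-y$, $t$, $t-y'$, $st-w$,
    where $w\in ZZ'$. The subspace $H_1(\ff)$ has the basis
    $\alpha_y$, $\beta_{y'}$ and
    $\nu=\alpha_0-\beta_0-\sum_{y'}\beta_{y'}$.

    A removed section, followed by its point over $st=w$ or over
    $st=0$, defines a valuation of rank two. Its inertia group is
    abelian. The generators dual to the two parameters give commuting
    elements $n\in\ff$ and $Y\in\pp(X)$, where $Y$ lifts an inertia
    generator in $\pp''$. Evaluating the units, we find the following
    classes for $(Y,n)$:
    \[
    \begin{array}{c|ccc}
        & s=y & t=y' & s=0\\ \hline
        st=w & (\gamma_w+\beta_{w/y},\ \alpha_y)
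             & (\gamma_w+\alpha_{w/y'},\ \beta_{y'})
             & (\gamma_w,\ \nu)\\
        st=0 & (\beta_0,\ \alpha_y) & (\alpha_0,\ \beta_{y'})
             & (\alpha_0-\nu,\ \nu)
    \end{array}
    \]
    Here a term is omitted if its index is not in $Z'$ or $Z$,
    respectively. These pairs are killed by the bracket
    $H_1(\pp(X))\times H_1(\ff)\to\gr^2\ff$.

    \emph{The module $W$.} Let $V=A/I^{d+1}$, let $V'$ be the
    corresponding module for $Z'$, and let $E$ be the quotient of
    $V\otimes V'$ by the terms of total degree greater than $d$. Put
    $W=H^1(\ff,E)$, with the filtration coming from $E$. This is a
    $\pp''$-module killed by $I^{d+1}$. By the Depth Drop
    Lemma~\eqref{le:drop} applied to $\ff$, the map $g^*$ is the
    identity on $W$.

    On $\gr E$ the $\alpha$'s act by left multiplication on the first
    factor, the $\beta$'s on the second, and the $\gamma$'s by zero.
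    Multiplication by $\nu$ is injective in degrees less than $d$.
    Hence $\gr W$ is the quotient of $\Hom(H_1(\ff),\gr E)$ by the
    coboundaries $n\mapsto nm$, and the maps $\phi$ with $\phi(\nu)=0$
    inject into $\gr W$. The action on such maps is given by
    \[
        (Y\phi)(n)=Y\phi(n)-\phi([Y,n]),\qquad
        \phi([n,n'])=n\phi(n')-n'\phi(n).
    \]

    Let $\epsilon_{yy'}(m)$ send $\alpha_y$ to $-m$, $\beta_{y'}$ to
    $m$, and the other basis vectors to $0$. Put
    $\delta_{yy'}\phi=\alpha_y\phi(\beta_{y'})-\beta_{y'}\phi(\alpha_y)$.
    The first row of the table gives
    \begin{equation}\label{eq:gamma}
        \gamma_w=\sum_{yy'=w}\epsilon_{yy'}\delta_{yy'}.
    \end{equation}
    The second row shows that $\alpha_0$ preserves the condition
    $\phi(\nu)=0$, and that for such $\phi$
    \[
        (\alpha_0\phi)(\beta_{y'})=\alpha_0\phi(\beta_{y'}),\qquad
        (\alpha_0\phi)(\alpha_y)=\beta_0\phi(\alpha_y)
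        +\alpha_y\sum_{y'}\phi(\beta_{y'}).
    \]
    Iterating, we see that the operator
    $\delta_{yy'}\alpha_0^{l-1}\epsilon_{xx'}$ on $\gr E$ is
    multiplication by
    \begin{equation}\label{eq:step}
        [y'=x']\,\alpha_y\alpha_0^{l-1}+[y=x]\,\beta_{y'}\beta_0^{l-1}
        -\sum_{\substack{i+j=l\\ i,j\ge1}}
        \alpha_y\alpha_0^{i-1}\beta_{y'}\beta_0^{j-1},
    \end{equation}
    where a square bracket is $1$ if its condition holds and $0$
    otherwise.

    \emph{Cup products.} Since $\ff$ and $\pp''$ are free, the
    Hochschild--Serre spectral sequence gives a $g^*$-equivariant
    product
    \[
        H^1(\pp,V_\K)\times H^1(\pp',V'_\K)\to H^2(\pp(X),E_\K)
        =H^1(\pp'',W_\K).
    \]
    We first compute it when $V$ and $V'$ are replaced by trivial
    modules. The residue of $u\cup u'$ at $w$, evaluated on $n$, is
    then the value $u(Y)u'(n)-u(n)u'(Y)$ on the corresponding pair of
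    the first row, up to a fixed sign. For the section $s=y$, the
    element $Y$ maps to $0$ in $\pp$, and in $\pp'$ to an inertia
    generator at $w/y$, or to $0$ if $w/y\notin Z'$. The sections
    $t=y'$ are symmetric. For $s=0$ both images of $Y$ vanish. We may
    choose the valuations above any given roots of $s$ and $t$.
    Therefore, if $u$ and $u'$ have the single residues $m$ at $\tilde
    y$ and $m'$ at $\tilde y'$, then
    \begin{equation}\label{eq:residue}
        u\cup u'\text{ has the single residue }
        \epsilon_{yy'}(m\otimes m')\text{ at }\tilde y\tilde y'.
    \end{equation}

    Now return to $V$ and $V'$. Let $u$ have the single residue $1\in
    V$ at $\tilde z$, and let $u'$ have the single residue $1\in V'$
    at $\tilde z'$. Since $E$ vanishes in degree $2d$,
    \[
        (g^*-1)(u\cup u')=(g^*u-u)\cup u'+u\cup(g^*u'-u').
    \]
    We compare the residues at $\tilde w_1=\tilde z_1\tilde z_1'$,
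    which lie in $\gr^dW\otimes\K$. The classes $g^*u-u$ and
    $g^*u'-u'$ have coefficients in the trivial submodules of degree
    $d$. By \eqref{eq:residue}, the right side is therefore a sum of
    terms $\epsilon_{yy'}(m)$, with $yy'=w_1$, in which no monomial of
    $m$ involves both $\alpha$'s and $\beta$'s. By \eqref{eq:residue}
    and the Leading Term Lemma~\eqref{le:lead}, the left side is
    \[
        \sum\eta_\bw(g)\,\gamma_{w_1}\alpha_0^{l_1-1}\cdots
        \gamma_{w_r}\alpha_0^{l_r-1}\epsilon_{zz'}(1),
    \]
    summed over the monomials \eqref{eq:monomial} of degree $d$ for
    $ZZ'$ that lead from $\tilde w_1$ to $\tilde z\tilde z'$.

    Expand this by \eqref{eq:gamma} and \eqref{eq:step}. Inside
    $\epsilon_{z_1z_1'}$, take the coefficient of the product of the
    monomial of $\bu$ in the $\alpha$'s and the monomial of $\bv$ in
    the $\beta$'s. The three kinds of terms in \eqref{eq:step} use the
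    next letter of $\bu$, the next letter of $\bv$, or both at once
    with a factor $-1$. The coefficient is therefore the value of
    $\eta(g)$ on $\bu*\bv$. On the right side it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
    Let $N_d$ be the preimage of $D_d$ in $N$. We have seen that
    $[D_d,D_e]\subset D_{d+e}$, and $\bigcap N_d=1$ by
    \eqref{eq:hull} and Proposition~\ref{pr:faithful}. This proves
    (1). The map $\eta$ and Proposition~\ref{pr:shuffle} give (3).

    For $g\in N_d$ the elements $f_z$ lie in $\Pi=\Pi(U_Z)$, so their
    Fox derivatives lie in $\Zp[[\Pi]]$. The map $a\mapsto a^\theta$
    sends this ring into $\Zp[[\Pi]][[T]]$. By \eqref{eq:action}, each
    $\eta_\bw$ is thus a continuous homomorphism $N_d\to\Zp[[T]]$, and
    their common kernel is $N_{d+1}$.

    An element $\tau\in\Gal(k/F_\infty)$ also acts on $M_Z$, through
    its action on the coefficients of Puiseux series. So it normalizes
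    $N_d$. It is trivial on $\gr A$ and sends $e_{\tilde z}$ to
    $e_{\tau\tilde z}$. Hence conjugation by $\tau$ multiplies
    $\eta_\bw$ by $(1+T)^{\kappa_w(\tau)}$, where
    $w=(z_{r+1}/z_1)^{\pm1}$ with a fixed sign. This proves (2).
\end{proof}

\section{Proof of Theorem~2}\label{se:free}

The first statement is Proposition~\ref{pr:faithful}. Assume now that
all $t^q-a$ split over $F$. Put $\rho=q$ if $F$ has characteristic $q$,
and $\rho=1$ otherwise. Since $q\neq p$, the $q$th roots of an element
$\tilde z$ in $\tilde F$ correspond bijectively to the $q$th roots of
$z$ in $F^\times$.

For a function $h$ on words, define $\nabla h$ by making the
substitution
\[
    (a,i)\mapsto\rho\,q^{i-1}\sum_{b^q=a}(b,i)
\]
in every letter and then applying $h$. This is a continuous
degree-preserving endomorphism of the algebra \eqref{eq:prod}.

\begin{lemma}[Distribution Lemma]\label{le:dist}
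    For $g\in D_d$ we have $\eta(g)(\theta)=(\nabla\eta(g))(q\theta)$.
\end{lemma}

\begin{proof}
    Let $Z'\subset F^\times$ be the set of $q$th roots of elements of
    $Z$. The substitution $t^{1/p^n}\mapsto t^{q/p^n}$ commutes with
    $G$ and induces an equivariant map $\pp(U_{Z'})\to\pp(U_Z)$. This
    map sends $X_0$ to $qX_0$. It sends an inertia generator at
    $\tilde y$ to $\rho$ times one at $\tilde y^q$, and it pulls
    $\lambda$ back to $q\lambda$. We obtain an equivariant semilinear
    map $M_{Z'}\to M_Z$, given on graded modules by
    \[
        \theta\mapsto q\theta,\qquad X_0\mapsto qX_0,\qquad
        X_y\mapsto\rho X_{y^q},\qquad
        e_{\tilde y}\mapsto\rho\,e_{\tilde y^q}.
    \]
    Apply it to $\eta(g)e_{\tilde y}$ with $\tilde y^q=\tilde z_1$,
    and compare the coefficients of \eqref{eq:monomial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
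    Let $\mathfrak u$ be the Lie algebra of $\Uc$, filtered by the Lie
    algebras $\mathfrak u_d$ of the images of the $D_d$. By
    \eqref{eq:hull} these have zero intersection. The coefficients of
    the $\eta_\bw$ are algebraic homomorphisms $D_d\to\mathbb{G}_a$
    with common kernel $D_{d+1}$. By Proposition~\ref{pr:shuffle},
    they give a continuous injective homomorphism of Lie algebras
    \[
        \prod_d\mathfrak u_d/\mathfrak u_{d+1}\to\FF[[\theta]].
    \]
    Its image is closed, by linear compactness. By the Distribution
    Lemma~\eqref{le:dist}, the image lies in the Lie algebra $\LL$ of
    the Eigenspace Lemma~\eqref{le:eigen}, which is free. So
    $\prod_d\mathfrak u_d/\mathfrak u_{d+1}$ is free, and hence so is
    $\mathfrak u$.
\end{proof}

\section{Proofs of Corollaries 1 and 2}\label{se:cor}

\begin{proof}[Proof of Corollary~\ref{co:all}]
    The group $H=\Gal(R(p)/L)$ is nontrivial, so there is a largest
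    $d$ with $H\subset N_d$. By Theorem~\ref{th:all}(2) there is a
    nonzero equivariant homomorphism $H\to\Lambda_w$ for some $w$. Let
    $L'$ be the fixed field of its kernel, and let $Q$ be its image.

    Suppose that $\kappa_w\ne0$, and put
    $\Delta=\kappa_w(\Gamma)\cong\Zp$. Then $\Lambda_w$ is free of
    finite rank over $\Zp[[\Delta]]$, so $Q$ is finitely generated of
    positive rank. Hence $Q/pQ$ has positive rank over the discrete
    valuation ring $\Fp[[\Delta]]$, and so has that ring as a
    quotient. Kummer duality gives the last statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:free}]
    Since $\Uc$ is free, the homomorphism
    $(x,y)\colon\Uc\to\mathbb{G}_a^2$ lifts to the Heisenberg group.
    So $x\cup y$ is the coboundary of a continuous function
    $G\to\Qp$. This function is bounded, and hence $x\cup y$ is
    torsion in $H^2(R,\Zp)$. But $R$ contains $\mu_{p^\infty}$, so
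    Hilbert's Theorem~90 makes $H^1(R,\Zp)\to H^1(R,\Fp)$ surjective.
    Therefore $H^2(R,\Zp)$ is torsion-free.
\end{proof}

\begin{thebibliography}{CGRR}

\bibitem[AI]{AI} G.~Anderson and Y.~Ihara, Pro-$l$ branched coverings
of $\PP^1$ and higher circular $l$-units, \emph{Ann. of Math.}
\textbf{128} (1988).

\bibitem[Bo]{Bo} F.~Bogomolov, On the structure of Galois groups of the
fields of rational functions, \emph{Proc. Sympos. Pure Math.}
\textbf{58}, part 2 (1995).

\bibitem[CGRR]{CGRR} S.~Charlton, H.~Gangl, D.~Radchenko and
D.~Rudenko, On the Goncharov depth conjecture and polylogarithms of
depth two, \emph{Selecta Math.} \textbf{30} (2024).

\bibitem[DT]{DT} P.~Deligne and T.~Terasoma, Harmonic shuffle relation
for associators, preprint (2005).

\bibitem[EF]{EF} B.~Enriquez and H.~Furusho, The Betti side of the
double shuffle theory I, \emph{Selecta Math.} \textbf{27} (2021).

\bibitem[Go]{Go} A.~Goncharov, Geometry of configurations,
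polylogarithms, and motivic cohomology, \emph{Adv. Math.} \textbf{114}
(1995).

\bibitem[HI]{HI} M.~Hoffman and K.~Ihara, Quasi-shuffle products
revisited, \emph{J. Algebra} \textbf{481} (2017).

\bibitem[LS]{LS} P.~Lochak and L.~Schneps, A cohomological
interpretation of the Grothendieck--Teichm\"uller group, \emph{Invent.
Math.} \textbf{127} (1997).

\bibitem[LM]{LM} A.~Lubotzky and A.~Magid, Cohomology of unipotent and
prounipotent groups, \emph{J. Algebra} \textbf{74} (1982).

\bibitem[MSS]{MSS} J.~Min\'a\v{c}, A.~Schultz and J.~Swallow, Galois
module structure of $p$th-power classes of cyclic extensions of degree
$p^n$, \emph{Proc. London Math. Soc.} \textbf{92} (2006).

\bibitem[MST]{MST} J.~Min\'a\v{c}, J.~Swallow and A.~Topaz, Galois
module structure of $(\ell^n)$th classes of fields, \emph{Bull. London
Math. Soc.} \textbf{46} (2014).

\bibitem[Po]{Po} L.~Positselski, Koszul property and Bogomolov's
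conjecture, \emph{Int. Math. Res. Not.} (2005).

\bibitem[Ps]{Ps} P.~Pstr\k{a}gowski, The Elementary Type Conjecture is
true, arXiv:2612.34634 (2026).

\bibitem[QW]{QW} C.~Quadrelli and T.~Weigel, Oriented pro-$\ell$ groups
with the Bogomolov--Positselski property, \emph{Res. Number Theory}
\textbf{8} (2022).

\bibitem[Wo]{Wo} Z.~Wojtkowiak, On $\ell$-adic iterated integrals I,
\emph{Nagoya Math. J.} \textbf{176} (2004).

\end{thebibliography}

\end{document}
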